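# The sharp error term for the correlations of squares modulo $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be the mean spacing between squares modulo $q$. Kurlberg and Rudnick proved that, for squarefree $q$, the correlations of the squares are Poissonian with error $O(s^{-1/2+\varepsilon})$. We show that, for every order of correlation, the maximal size of the error over all moduli is
$$s^{-1+(\log\log\log s+O(1))/\log\log s}.$$
For simplices we find the second-order term with a further power saving. We also prove that the normalized gaps have bounded moments of every order less than $4$, uniformly in $q$, and of all orders for moduli such as primorials and factorials.

## 1. Introduction

Let $q\ge2$, let $N$ be the number of squares in $\mathbb Z/q\mathbb Z$, and put $s=q/N$. Then $s\to\infty$ exactly when the number $\omega(q)$ of distinct prime factors of $q$ tends to infinity.

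Let $r\ge 2$. Call a bounded convex set $\mathcal C\subset\mathbb R^{r-1}$ *admissible* if it avoids the walls $u_i+\dots+u_j=0$, $1\le i\le j\le r-1$. The $r$-level correlation is
$$R_r(\mathcal C,q)=\frac1N\sum_{u\in s\mathcal C\cap\mathbb Z^{r-1}}\#\{x_1,\dots,x_r\text{ squares mod }q:\ x_i-x_{i+1}\equiv u_i\ \text{ for } i<r\}.$$
If $g_1,\dots,g_N$ are the gaps between cyclically consecutive squares, put
$$M_\gamma(q)=\frac1N\sum_{i=1}^N(g_i/s)^\gamma .$$
We write $\log_2=\log\log$ and $\log_3=\log\log\log$.

### Previous results

For squarefree $q$, Kurlberg and Rudnick [KR] proved
$$R_r(\mathcal C,q)=\operatorname{vol}\mathcal C+O(s^{-1/2+\varepsilon}),$$
with the better error $O(s^{-1+\varepsilon})$ when $r=2$. Kurlberg [Ku] treated arbitrary $q$, with error $O(\exp(-c\sqrt{\omega(q)}))$, which saves no power of $s$. Granville and Kurlberg [GK] extended the Poisson law to a wide class of sets defined by the Chinese remainder theorem. To my knowledge, the error terms of [KR] and [Ku] are the best previously known for squares.

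For the gaps, Aryan [Ar] proved
$$M_2(q)\ll(\log q)\prod_{p\mid q}(1+p^{-1/2})$$
for squarefree $q$, and suggested that the product can be removed. Garaev, Konyagin and Malykhin [GKM] treated $\gamma<4$ for prime moduli. Gabdullin [Ga] found asymptotics for the second moment on a set of moduli of positive density.

### New results

**Theorem 1.** *Fix $r\ge2$ and $L\ge1$. There are $\kappa=\kappa(r)>0$ and $C=C(r)$ such that, for every integer $q\ge2$, every admissible $\mathcal C\subset[-L,L]^{r-1}$ and every $0<\sigma\le\kappa$,*
$$R_r(\mathcal C,q)-\operatorname{vol}\mathcal C\ll_{r,L}s^{-1+\sigma}\log(2s)\prod_{p\mid q}(1+Cp^{-\sigma}).\tag{1.1}$$
*In particular the error is $O(s^{-1+\varepsilon})$. More precisely, for large $s$,*
$$|R_r(\mathcal C,q)-\operatorname{vol}\mathcal C|\le s^{-1+(\log_3s+O_{r,L}(1))/\log_2s}.\tag{1.2}$$

The bound (1.2) is best possible for every $r$. For $t>0$ put
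$$\mathcal T_t=\Big\{u\in\mathbb R^{r-1}:u_i>0,\ \sum u_i\le t\Big\},\qquad E_q(t)=R_2((0,t],q)-t.$$

**Theorem 2.** *Fix $t>0$.*

*(a) There is an absolute constant $\delta_0>0$ such that, for every $r\ge3$ and every $q$,*
$$R_r(\mathcal T_t,q)=\frac{t^{r-1}}{(r-1)!}+\frac{t^{r-2}}{(r-2)!}E_q(t)+\frac{t^{r-3}}{(r-3)!}\int_0^tE_q(u)\,du+O_{r,t}(s^{-1-\delta_0}).$$

*(b) Let $q$ be the product of the first $w$ primes congruent to $3$ modulo $4$. For every $r\ge2$, as $w\to\infty$,*
$$\operatorname{vol}\mathcal T_t-R_r(\mathcal T_t,q)=s^{-1+(\log_3s+O_{r,t}(1))/\log_2s}.$$

The same method controls large gaps.

**Theorem 3.** *(a) Let $0<\gamma<4$. Then $M_\gamma(q)\ll_\gamma1$ for all $q$, and $M_\gamma(q)\to\Gamma(\gamma+1)$ as $\omega(q)\to\infty$.*

*(b) Both conclusions hold for every $\gamma>0$ if $q$ is restricted to integers with no prime factor exceeding $s$.*

The case $\gamma=2$ removes both extra factors in Aryan's bound. Part (b) covers all large primorials and factorials. For these moduli it is the analogue of Erdős's conjecture on reduced residues, proved by Montgomery and Vaughan [MV]. We do not treat $\gamma\ge4$ for general $q$. Extending (a) to any $\gamma>4$ would improve Burgess's exponent $1/4$ for the longest run of non-residues modulo a prime.

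### Method

As in [KR] and [GK], we expand over divisors of $q$. However, we expand the indicator function of the squares, rather than the correlation. Over a cube, each resulting term is the mean of a product of short sums, as in [MV] and [MS].

Two nonconstant factors save the side length of the cube, by Parseval's identity. A third saves a further small power, by Burgess-type estimates. A dyadic decomposition and a lattice point lemma then pass from cubes to convex sets.

## 2. Preliminaries

Put $w=\omega(q)$ and $Q=\prod_{p\mid q}p$. For periodic functions on $\mathbb Z$, the symbols $\mathbb E$, $\mathbb P$ and $\|\cdot\|_k$ refer to the uniform probability measure on a period. For integers $\ell\ge1$ put
$$S_\ell\phi(x)=\sum_{h=1}^\ell\phi(x+h).$$
For odd squarefree $c$, let $\chi_c$ be the Jacobi symbol modulo $c$, with $\chi_1=1$.

The letter $C$ denotes a constant $\ge1$, not always the same. It and the implied constants may depend on fixed parameters such as $r,k,t,\varepsilon$. They never depend on $q$, on its divisors, or on the lengths $\ell,H$.

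### Quoted estimates

We use three results on character sums.

* **Weil.** If a monic $\Phi\in\mathbb F_p[X]$ has a root of odd multiplicity, then $|\mathbb E\,\chi_p(\Phi(x))|\le(\deg\Phi)p^{-1/2}$.

* **Burgess** [Bu]. For odd squarefree $c>1$ and every integer $\nu\ge1$,
$$|S_\ell\chi_c(x)|\ll_{\nu,\varepsilon}\ell^{1-1/\nu}c^{(\nu+1)/(4\nu^2)+\varepsilon}.$$

* **Shao** [Sh, Theorem 1.1], sharpening a theorem of Heath-Brown. With $c,\nu$ as above, suppose that $c^{1/(2\nu)}\le\ell\le c$, and that the integers $0\le x_1<\dots<x_J<c$ satisfy $x_{j+1}-x_j\ge\ell$. Then
$$\sum_{j}|S_\ell\chi_c(x_j)|^{2\nu}\ll_{\nu,\varepsilon}c^{1/2+1/(2\nu)+\varepsilon}\ell^{2\nu-2}.$$

### The expansion

Let $\Omega\subset\mathbb Z$ be the set of squares modulo $q$. For $p^e\,\|\,q$, let $\Omega_p\subset\mathbb Z$ be the set of squares modulo $p^e$. For odd $p$,
$$1_{\Omega_p}(n)=1_{p^e\mid n}+\frac12\sum_{0\le2j<e}\Big(1_{p^{2j}\mid n}-1_{p^{2j+1}\mid n}+1_{p^{2j}\mid n}\,\chi_p(n/p^{2j})\Big).\tag{2.1}$$
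The set $\Omega_2$ is the disjoint union of the classes
$$0\bmod2^e\qquad\text{and}\qquad4^j\bmod2^{\min(2j+3,e)}\quad(0\le2j<e).\tag{2.2}$$
For odd $p$ the density of $\Omega_p$ lies between $(p-1)/(2p)$ and $(p+1)/(2p)$. The density of $\Omega_2$ is at least $1/8$. In particular $s\ge(3/2)^{w-1}$, so $w\ll\log 2s$.

Define
$$\psi_p=\frac{1_{\Omega_p}}{\mathbb E1_{\Omega_p}}-1,\qquad\psi_d=\prod_{p\mid d}\psi_p\quad(d\mid Q),\qquad f=s1_\Omega=\sum_{d\mid Q}\psi_d.$$
Then $|\psi_d|\le C^{\omega(d)}$, and $\mathbb E\psi_d=0$ for $d>1$. For odd $p$ we have $\mathbb E|\psi_p-\chi_p|\ll1/p$.

For $0<\sigma\le1/2$,
$$\sum_{d\mid Q}\frac{C^{\omega(d)}}{d^{\sigma}}=\prod_{p\mid q}(1+Cp^{-\sigma})\le\exp\Big(C\sum_{j\le w}j^{-\sigma}\Big)\le\exp(2Cw^{1-\sigma}).\tag{2.3}$$
For fixed $\sigma$ this is $O(s^\varepsilon)$. Taking $\sigma$ small, we obtain, for fixed $A$ and $H\gg s$,
$$\sum_{d\mid Q,\ d\le H^A}C^{\omega(d)}\ll H^\varepsilon.\tag{2.4}$$

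For $h\in\mathbb Z^r$ and a tuple $\mathbf d=(d_1,\dots,d_r)$ of divisors of $Q$, put
$$\mathfrak S(h)=\mathbb E\prod_{i}f(x+h_i),\qquad\Psi_{\mathbf d}(h)=\mathbb E\prod_i\psi_{d_i}(x+h_i),\qquad\Delta(h)=\prod_{i<j}(h_i-h_j).$$
Thus $\mathfrak S=\sum_{\mathbf d}\Psi_{\mathbf d}$.

**Lemma 4.** *Let $d=\operatorname{lcm}(d_1,\dots,d_r)$.*

*(a) $\Psi_{\mathbf d}=0$ unless each prime dividing $d$ divides at least two of the $d_i$.*

*(b) $|\Psi_{\mathbf d}(h)|\le C^{\omega(d)}\big(\gcd(d,\Delta(h))/d\big)^{1/2}$.*

*(c) $|\mathbb E\,\psi_d(x)\psi_d(x+n)|\le C^{\omega(d)}\gcd(d,n)/d$.*

*(d) Suppose that $H\ge2$ and $H\gg s$, and let $A$ be a sufficiently large constant. If $h\in[0,H]^r$ and $h_i$ differs from all the other coordinates, then*
$$\sum_{\mathbf d:\ d_i>H^A}|\Psi_{\mathbf d}(h)|\le H^{-r}.$$

*Proof.* By the Chinese remainder theorem,
$$\Psi_{\mathbf d}(h)=\prod_{p\mid d}\mathbb E\prod_{j:\,p\mid d_j}\psi_p(x+h_j).$$
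This gives (a).

Each local factor is $O(1)$. For odd $p$ it equals
$$\mathbb E\,\chi_p\Big(\prod_{j:\,p\mid d_j}(x+h_j)\Big)+O(1/p).$$
Weil's bound gives (b). The identity $\mathbb E\,\chi_p(x(x+n))=-1/p$ for $p\nmid n$ gives (c).

In (d), Weil's bound applies at every odd $p\mid d_i$ not dividing the nonzero integer $\prod_{j\ne i}(h_i-h_j)$. Hence $|\Psi_{\mathbf d}(h)|\le C^w(H^{r-1}/d_i)^{1/2}$. There are $2^{rw}$ tuples $\mathbf d$, and $(2^rC)^w\le H^{O(1)}$. This proves (d). ∎

## 3. Moments of short sums

**Lemma 5.** *Let $c>1$ be odd and squarefree. Then $\|S_\ell\chi_c\|_2\le\ell^{1/2}$. For each $0<\varepsilon\le1$ there is an integer $k=k(\varepsilon)\ge6$ such that*
$$\mathbb E|S_\ell\chi_c|^k\le C^{\omega(c)}\ell^{k-3+\varepsilon}.$$

*Proof.* Removing complete periods, we may assume $\ell<c$. The normalized Fourier coefficients of $\chi_c$ have modulus at most $c^{-1/2}$. So Parseval's identity gives
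$$\mathbb E|S_\ell\chi_c|^2\le\frac1c\sum_{a\bmod c}\Big|\sum_{h\le\ell}e^{2\pi iah/c}\Big|^2=\ell.$$

Put $Z=|S_\ell\chi_c|/\ell\le1$ and $\nu=\lceil8/\varepsilon\rceil$. We need $\mathbb EZ^k\le C^{\omega(c)}\ell^{-3+\varepsilon}$. The left side is nonincreasing in $k$, so it suffices to find a suitable $k$ in each of three ranges.

*If $c\le\ell^{4-\varepsilon}$,* Burgess's bound gives $Z\ll\ell^{-\eta}$ for some $\eta=\eta(\varepsilon)>0$. Take $k\ge3/\eta$.

*If $\ell^{4-\varepsilon}<c\le\ell^{2\nu}$,* apply Shao's bound to each residue class modulo $\ell$ in $[0,c)$. This gives
$$\mathbb EZ^{2\nu}\ll\ell^{-1}c^{-1/2+1/\nu}\le\ell^{-3+\varepsilon/2+4/\nu}\le\ell^{-3+\varepsilon}.$$

*If $c>\ell^{2\nu}\ge\ell^{16}$,* expand the sixth moment. There are $O(\ell^3)$ tuples $(h_1,\dots,h_6)$ in which no value occurs exactly once. By Weil's bound, every other tuple contributes at most $C^{\omega(c)}(\ell^5/c)^{1/2}$. Hence $\mathbb EZ^6\le C^{\omega(c)}\ell^{-3}$. ∎

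The next lemma transfers such bounds to $\psi_d$, uniformly in the exponents of the primes in $q$.

**Lemma 6.** *Let $k\ge2$, $1/k\le\alpha\le1$, $M\ge1$ and $1<d\mid Q$. Suppose that $\|S_n\chi_c\|_k\le Mn^\alpha$ for all $1\le n\le\ell$ and all odd $c\mid d$ with $c>1$. Then*
$$\|S_\ell\psi_d\|_k\le C^{\omega(d)}M\ell^\alpha,$$
*where $C$ depends only on $k$.*

*Proof.* Call $\theta$ a *block of type $(m,c)$* if it vanishes outside a class $a\bmod m$ and $\theta(a+my)=\pm\chi_c(y+b)$ for a fixed sign and a fixed integer $b$. If $\gcd(m_1c_1,m_2c_2)=1$, the product of blocks of types $(m_1,c_1)$ and $(m_2,c_2)$ is a block of type $(m_1m_2,c_1c_2)$.

By (2.1) and (2.2), $\psi_p$ is a finite linear combination of blocks of type $(p^j,1)$ and, for odd $p$, of type $(p^j,p)$. For each $j$ the absolute values of the coefficients sum to $O(1)$.

Hence $\psi_d$ is a finite combination of blocks of types $(m,c)$, where $c\mid d$ is odd and every prime factor of $m$ divides $d$. For each $m$ the absolute values of the coefficients sum to at most $C^{\omega(d)}$. Since $\mathbb E\psi_d=0$, we may replace each block $\theta$ by $\theta-\mathbb E\theta$.

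We claim that
$$\|S_\ell(\theta-\mathbb E\theta)\|_k\le2M\ell^\alpha m^{-1/k}.\tag{3.1}$$

* If $m>\ell$, then $|S_\ell\theta|\le1$, $\mathbb P(S_\ell\theta\ne0)\le\ell/m$ and $\ell|\mathbb E\theta|\le\ell/m$. So the norm is at most $2(\ell/m)^{1/k}$.
* If $m\le\ell$ and $c=1$, then $|S_\ell(\theta-\mathbb E\theta)|\le1$.
* If $m\le\ell$ and $c>1$, then $\mathbb E\theta=0$. Given $x\bmod m$, the sum $S_\ell\theta(x)$ is, up to sign, a sum of $\chi_c$ over at most $\lceil\ell/m\rceil$ consecutive integers. Its length is fixed and its starting point is uniform modulo $c$. So the norm is at most $M(2\ell/m)^\alpha$.

Each case gives (3.1). Finally, the sum of $m^{-1/k}$ over all $m$ composed of primes dividing $d$ is at most $(1-2^{-1/k})^{-\omega(d)}$. ∎

Lemmas 5 and 6 give, for $1<d\mid Q$ and all $\ell\ge1$,
$$\|S_\ell\psi_d\|_2\le C^{\omega(d)}\ell^{1/2},\tag{3.2}$$
$$\|S_\ell\psi_d\|_k\le C^{\omega(d)}\ell^{1-(3-\varepsilon)/k}\qquad(k=k(\varepsilon)).\tag{3.3}$$
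Take $k=k(1)$ and define the absolute constant $\delta=1/(k-2)\le1/4$. Since $3=2(1-\delta)+k\delta$, Hölder's inequality yields
$$\|S_\ell\psi_d\|_3^3\le C^{\omega(d)}\ell^{1-\delta}\ell^{(k-2)\delta}=C^{\omega(d)}\ell^{2-\delta}.\tag{3.4}$$

## 4. Proof of Theorem 1

**Lemma 7.** *Let $g\ge H\ge1$, with $g$ squarefree. The number of integer points $h\in[-H,H]^r$ with $\Delta(h)\ne0$ and $g\mid\Delta(h)$ is*
$$\ll C^{\omega(g)}H^{r-1}(H/g)^{1/r^2}.$$

*Proof.* For each $p\mid g$ choose a pair $i<j$ and impose $h_i\equiv h_j\pmod p$. This covers our points by at most $\binom r2^{\omega(g)}$ lattices $\Lambda\subset\mathbb Z^r$ of index $g$. On each of them $g\mid\Delta$.

Fix such a $\Lambda$ containing at least one of our points. Let $V$ be the real span of $\Lambda\cap[-H,H]^r$, and let $m=\dim V$. The successive minima of $\Lambda\cap V$ satisfy $1\le\lambda_1\le\dots\le\lambda_m\ll H$. The standard count using a reduced basis (see [Ca]) gives
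$$\#(\Lambda\cap[-H,H]^r)\ll H^m/(\lambda_1\cdots\lambda_m).$$
If $m=r$, this is $\ll H^r/g$, which suffices.

If $m<r$, it is $\ll H^{r-1}/\lambda_m$. Choose independent $v_1,\dots,v_m\in\Lambda\cap V$ with $|v_i|=\lambda_i$. The polynomial $\Delta$ has degree $\binom r2$ and does not vanish identically on $V$. It is therefore nonzero at some $v=\sum n_iv_i$ with integers $0\le n_i\le\binom r2$. Then
$$g\le|\Delta(v)|\ll\lambda_m^{r^2}.$$
So the count is $\ll H^{r-1}g^{-1/r^2}$, which also suffices. ∎

Put $\kappa=\min(\delta/8,\,1/(2r^2))$.

**Proposition 8.** *Let $H\ge2$, and let $K\subset[-H,H]^r$ be a convex set on which $\Delta$ does not vanish. Then*
$$\sum_{h\in K\cap\mathbb Z^r}\mathfrak S(h)=\operatorname{vol}K+O_r\Big(H^{r-1}\log H\sum_{d\mid Q}C^{\omega(d)}\min\{1,(H/d)^\kappa\}\Big).$$

*Proof.* **Decomposition into cubes.** A dyadic cube is a set $\prod_i(a_i,a_i+\ell]$ with $\ell\in\{1,2,4,\dots\}$ and $a_i\in\ell\mathbb Z$. Given a power of two $\ell_0\ge1$, select the maximal dyadic cubes contained in $K$ whose side is at least $\ell_0$. They are disjoint. Call the remaining integer points of $K$ *leftover*.

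By convexity, the $y$-neighbourhood of $\partial K$ has volume $O(yH^{r-1})$ for $y\ll H$. The parent of a selected cube meets $\partial K$. So does the dyadic cube of side $\ell_0$ containing a leftover point. Hence
$$\#\{\text{selected cubes of side }\ell\}\ll(H/\ell)^{r-1},\qquad\#\{\text{leftover points}\}\ll\ell_0H^{r-1}.\tag{4.1}$$
The second bound is trivial if $\ell_0>H$. On a cube $\mathcal B=\prod_i(a_i,a_i+\ell]$ we have
$$\sum_{h\in\mathcal B\cap\mathbb Z^r}\Psi_{\mathbf d}(h)=\mathbb E\prod_{i=1}^rS_\ell\psi_{d_i}(x+a_i).\tag{4.2}$$

The tuple $\mathbf d=(1,\dots,1)$ contributes $\#(K\cap\mathbb Z^r)=\operatorname{vol}K+O(H^{r-1})$. At most $2^{r\omega(d)}$ tuples have least common multiple $d$. It therefore suffices to show, for each tuple with $d>1$, that
$$\sum_{h\in K\cap\mathbb Z^r}\Psi_{\mathbf d}(h)\ll C^{\omega(d)}H^{r-1}(\log H)\min\{1,(H/d)^\kappa\}.\tag{4.3}$$
By Lemma 4(a), we may assume that each prime factor of $d$ divides at least two of the $d_i$.

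**Case 1: $d\le H$.** Take $\ell_0=1$. In (4.2), apply Cauchy–Schwarz and (3.2) to two factors with $d_i>1$, and bound the others trivially. Each cube contributes at most $C^{\omega(d)}\ell^{r-1}$, and each leftover point at most $C^{\omega(d)}$. There are $O(\log H)$ side lengths, so (4.1) gives (4.3).

**Case 2: $d>H$ and exactly two of the $d_i$ exceed $1$.** Both of them equal $d$. The coordinates of each $h\in K$ are distinct, so Lemma 4(c) bounds the sum by
$$C^{\omega(d)}H^{r-1}\sum_{0<|n|\le2H}\frac{\gcd(d,n)}d\ll C^{\omega(d)}H^{r-1}\,\frac Hd.$$

**Case 3: $d>H$ and at least three of the $d_i$ exceed $1$.** Put $U=d/H$ and choose $\ell_0$ with $U^{1/8}\le\ell_0<2U^{1/8}$.

Apply Hölder's inequality and (3.4) to three factors in (4.2). Each cube contributes at most $C^{\omega(d)}\ell^{r-1-\delta}$. By (4.1), all the selected cubes together contribute
$$\ll C^{\omega(d)}H^{r-1}U^{-\delta/8}.$$

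For a leftover point put $g=\gcd(d,\Delta(h))$. By Lemma 4(b) and (4.1), those with $g\le dU^{-1/2}$ contribute
$$\ll C^{\omega(d)}\ell_0H^{r-1}U^{-1/4}\ll C^{\omega(d)}H^{r-1}U^{-1/8}.$$
The others have $g>HU^{1/2}$. By Lemma 7, summed over $g\mid d$, they contribute
$$\ll C^{\omega(d)}H^{r-1}U^{-1/(2r^2)}.$$
This proves (4.3). ∎

*Proof of Theorem 1.* Let
$$K=\{h\in\mathbb R^r:(h_1-h_2,\dots,h_{r-1}-h_r)\in s\mathcal C,\ \ 0<h_r\le\lceil s\rceil\}.$$
From the definitions,
$$\sum_{h\in K\cap\mathbb Z^r}\mathfrak S(h)=\lceil s\rceil s^{r-1}R_r(\mathcal C,q),\qquad\operatorname{vol}K=\lceil s\rceil s^{r-1}\operatorname{vol}\mathcal C.$$
Apply Proposition 8 with $H\asymp_{r,L}s$, and use $\min\{1,(H/d)^\kappa\}\le(H/d)^\sigma$. This proves (1.1).

For large $s$, take $\sigma=\log_3s/\log_2s$. Then $w^{1-\sigma}\ll(\log s)^{1-\sigma}=\log s/\log_2s$, and (2.3) gives (1.2). ∎

We record one more consequence. Apply Proposition 8 to the $r!$ simplices obtained by strictly ordering the coordinates of $(0,H]^r$. Together with (2.3), this gives, for all integers $H\ge s$,
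$$\sum_{\substack{1\le h_1,\dots,h_r\le H\\ \text{distinct}}}\mathfrak S(h)=H^r+O(H^{r-1+\varepsilon}).\tag{4.4}$$
This also holds, trivially, for $r=1$.

## 5. Proof of Theorem 2

### Part (a)

We may assume that $s$ is large. Put $k=r-1\ge2$ and $H=\lfloor ts\rfloor$. By symmetry,
$$k!\,s^kR_r(\mathcal T_t,q)=T:=\sum_{\substack{1\le h_1,\dots,h_k\le H\\ \text{distinct}}}\mathfrak S(h_1,\dots,h_k,0).$$

**Truncation.** For a large constant $A$, put
$$G=\sum_{d\mid Q,\ 1<d\le H^A}\psi_d,\qquad F=1+G,\qquad S=S_HG,\qquad V=S_H(F^2).$$
By (2.4), (3.2) and (3.4),
$$\|G\|_\infty\ll H^\varepsilon,\qquad\|S_\ell G\|_2\ll H^\varepsilon\ell^{1/2},\qquad\|S_\ell G\|_3^3\ll H^\varepsilon\ell^{2-\delta}.\tag{5.1}$$
By Lemma 4(d), replacing $f$ by $F$ changes any correlation at $2$ or $r$ distinct points of $[0,H]$ by $O(H^{-2})$.

**Removing the distinctness condition.** Outside a set of $O(H^{k-2})$ tuples, the indicator of distinctness equals $1-\sum_{i<j}1_{h_i=h_j}$. Therefore
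$$T=\mathbb E\Big[F\cdot\Big((H+S)^k-\binom k2(H+S)^{k-2}V\Big)\Big]+O(H^{k-2+\varepsilon}).$$
Expand in powers of $S$, using $|S|,V\ll H^{1+\varepsilon}$. By (5.1),
$$H^{k-3}\mathbb E|S|^3+H^{k-2}\mathbb E|S|\ll H^{k-1-\delta+\varepsilon}.$$
Since $\mathbb EF=1$, we obtain
$$T=H^k+kH^{k-1}\mathbb E[FS]+\binom k2H^{k-2}\,\mathbb E[(1+G)(S^2-V)]+O(H^{k-1-\delta+\varepsilon}).\tag{5.2}$$

**The terms $\mathbb E[GV]$ and $\mathbb E[GS^2]$.** First, by translation invariance,
$$\mathbb E[GV]=\mathbb E\Big[F(x)^2\sum_{h=1}^HG(x-h)\Big]\ll H^{1/2+\varepsilon}.$$

Next let $\ell=\lceil H^{1-\delta/2}\rceil$ and $1\le j\le\ell$. We have
$$S(x+j)-S(x)=S_jG(x+H)-S_jG(x).$$
So (5.1) and Cauchy–Schwarz give
$$\mathbb E[GS^2]=\mathbb E[G(x+j)S(x+j)^2]=\mathbb E[G(x+j)S(x)^2]+O\big(H^\varepsilon(\ell H)^{1/2}\big).$$
Averaging over $j$ and applying Hölder's inequality,
$$\mathbb E[GS^2]\ll\ell^{-1}\|S_\ell G\|_3\|S\|_3^2+H^\varepsilon(\ell H)^{1/2}\ll H^{1-\delta/4+\varepsilon}.$$

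**The remaining terms.** Put $D(n)=\sum_{h=1}^n(\mathfrak S(h,0)-1)$. Then
$$\mathbb E[FS]=D(H)+O(H^{-1}),$$
and
$$\mathbb E[S^2-V]=\sum_{\substack{1\le h,h'\le H\\h\ne h'}}\mathbb E[F(x+h)F(x+h')]-H^2=2\sum_{n=0}^{H-1}D(n)-H+O(1).$$
Writing $\{\cdot\}$ for the fractional part, we have $sE_q(u)=D(\lfloor us\rfloor)-\{us\}$. Hence
$$2\sum_{n=0}^{H-1}D(n)-H=2s^2\int_0^{H/s}E_q(u)\,du.$$
By Theorem 1, $E_q(u)\ll s^{-1+\varepsilon}$ uniformly for $0<u\le t$. Also
$$H^k=(ts)^k-k(ts)^{k-1}\{ts\}+O(s^{k-2}).$$
Substituting all this in (5.2) gives
$$\frac T{s^k}=t^k+kt^{k-1}E_q(t)+k(k-1)t^{k-2}\int_0^tE_q(u)\,du+O(s^{-1-\delta/5}).$$
This proves (a) with $\delta_0=\delta/5$.

### Part (b)

Let $p\equiv3\pmod4$. The indicator of the squares modulo $p$ is $\frac12(1+\chi_p(x)+1_{p\mid x})$. So for $p\nmid h$, the number of $x\bmod p$ with $x$ and $x+h$ both squares is
$$\tfrac14\big(p+1+\chi_p(h)+\chi_p(-h)\big)=\tfrac14(p+1).$$
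For $p\mid h$ it is $\frac12(p+1)$. Hence, for our $q$,
$$\mathfrak S(h,0)=\prod_{p\mid q}\frac p{p+1}(1+1_{p\mid h})=\frac s{2^w}\sum_{d\mid\gcd(q,h)}1.$$
Summing over $1\le h\le us$, and using $\sum_{d\mid q}1/d=2^w/s$, we get
$$E_q(u)=-2^{-w}\sum_{d\mid q}\Big\{\frac{us}d\Big\}\le0\qquad(u>0).\tag{5.3}$$

Let $y$ be the largest prime factor of $q$. We have $\log s\asymp w$, and $y\asymp w\log w$ by the prime number theorem in progressions. Put $j=\lfloor\log(ts)/\log y\rfloor$.

Choose any $j$ of the smallest $\lfloor w/2\rfloor$ prime factors of $q$. Their product is at most $ts$. Multiply it successively by the largest $\lceil w/2\rceil$ prime factors, stopping when it first exceeds $ts$. This must happen for large $w$, because $\lceil w/2\rceil!>t2^w\ge ts$.

Different choices give different divisors $d\in(ts,tsy]$, and each has $\{ts/d\}\ge1/y$. Also $2^w=s\prod_{p\mid q}(1+1/p)\le s(w+1)$. So (5.3) gives
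$$-E_q(t)\ge\frac1{s(w+1)y}\binom{\lfloor w/2\rfloor}j\ge\frac1{s(w+1)y}\Big(\frac w{3j}\Big)^j.$$
Here
$$j=\frac{\log s}{\log_2s}\Big(1+O\Big(\frac{\log_3s}{\log_2s}\Big)\Big),\qquad\log\frac w{3j}=\log_3s+O(1).$$
Therefore
$$-E_q(t)\ge s^{-1+(\log_3s+O(1))/\log_2s}.$$

This is the required lower bound for $r=2$. For $r\ge3$ the lower bound follows from part (a), since $\int_0^tE_q\le0$ by (5.3). The matching upper bound is (1.2). ∎

## 6. Proof of Theorem 3

Part (b) needs a form of the Graham–Ringrose estimate [GR]. We include a short proof by the $q$-van der Corput method of Heath-Brown and Graham–Ringrose.

**Lemma 9.** *Given $A\ge1$ and $0<\eta\le1/2$, there is $\rho\in(0,1/2]$ with the following property. If $1<c\le H^A$ is odd and squarefree, with no prime factor exceeding $H^{1-\eta}$, then $S_n\chi_c(x)\ll H^{1-2\rho}$ for all $x$ and all $n\le H$.*

*Proof.* We may assume that $H$ is large. If $c\le H^{1-\eta}$, the bound $|S_n\chi_c|\le c$ suffices.

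Otherwise, start with the prime factorization of $c$, and merge two factors whenever their product is at most $H^{1-\eta}$. We end with $c=c_0c_1\cdots c_v$, where every $c_i\le H^{1-\eta}$ and all but at most one exceed $H^{1/4}$. So $1\le v\le4A$, and we may assume $c_0>H^{1/4}$.

Put $U=\lfloor H^{\min(\eta,1/(32A))}\rfloor$. Then $Uc_i\le H$ and $U^v\le H^{1/8}$.

Let $a,b$ be real functions bounded by $1$, where $a$ has period $c_i$ and $b$ is supported on at most $H$ consecutive integers. Averaging over the shifts $y\mapsto y+uc_i$, $1\le u\le U$, and applying Cauchy–Schwarz gives
$$\Big|\frac1H\sum_ya(y)b(y)\Big|^2\le\frac2U+2\max_{1\le u<U}\Big|\frac1H\sum_yb(y)b(y+uc_i)\Big|.$$
Use this to remove the moduli $c_1,\dots,c_v$ in turn. For some $1\le u_i<U$ and an interval $J$ of at most $H$ integers, we obtain
$$\Big|\frac{S_n\chi_c(x)}H\Big|^{2^v}\ll\frac1U+\frac1H\Big|\sum_{y\in J}\chi_{c_0}(\Phi(y))\Big|,\qquad\Phi(y)=\prod_{I\subset\{1,\dots,v\}}\Big(y+\sum_{i\in I}u_ic_i\Big).$$

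If $p\mid c_0$ and $p\nmid u_1\cdots u_v$, then $\Phi$ has a root of odd multiplicity modulo $p$. Otherwise, for a primitive $p$-th root of unity $\zeta\in\overline{\mathbb F}_2$, we would have $\prod_i(1+\zeta^{u_ic_i})=0$, although no factor vanishes.

Weil's bound now gives
$$|\mathbb E\,\chi_{c_0}(\Phi)|\le C^{\omega(c_0)}(U^v/c_0)^{1/2}\ll H^{-1/20}.$$
Splitting $J$ into complete periods and a remainder, the sum over $J$ is $O(H^{19/20}+H^{1-\eta})$. The lemma follows. ∎

*Proof of Theorem 3.* For an integer $H\ge s$, put
$$\lambda=H/s,\qquad X=S_H1_\Omega,\qquad P(H)=\mathbb P(X=0)=\frac1q\sum_i\max(g_i-H,0).$$
Then
$$\frac1N\#\{i:g_i\ge2H\}\le\frac{P(H)}\lambda.\tag{6.1}$$
Fix an integer $B\ge3$, taking $B=3$ in part (a). We show that $P(H)\ll\lambda^{-3+\varepsilon}$ in part (a), and that $P(H)\ll\lambda^{-B}$ in part (b).

**The range $\lambda^{2B}\le H$.** By (4.4), the $j$-th factorial moment of $X$ is $\lambda^j(1+O(H^{-1/2}))$ for $j\le2B$. A Poisson variable of mean $\lambda\ge1$ has factorial moments $\lambda^j$, and its central moment of order $2B$ is $O(\lambda^B)$. Comparing the two,
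$$\mathbb E(X-\lambda)^{2B}\ll\lambda^B+\lambda^{2B}H^{-1/2}\ll\lambda^B.$$
Markov's inequality gives $P(H)\ll\lambda^{-B}$.

**The range $\lambda^{2B}>H$.** Put $m=B+1$, and choose $A$ as in Lemma 4(d) with $r=2m$. Write
$$f=1+G+W,\qquad G=\sum_{d\mid Q,\ 1<d\le H^A}\psi_d,\qquad W=\sum_{d\mid Q,\ d>H^A}\psi_d.$$
If $X=0$, then $|S_HG|\ge H/2$ or $|S_HW|\ge H/2$.

*The term $W$.* Expand $\mathbb E(S_HW)^{2m}$ as a sum over $h\in[1,H]^{2m}$. By Lemma 4(d), the tuples in which some value occurs exactly once contribute $O(1)$ in total.

Any other tuple has $j\le m$ distinct values $h'_1,\dots,h'_j$. We have $|W|\ll H^\varepsilon(1+f)$ by (2.4), and $1+f\le2s$. So the tuple contributes
$$\ll H^\varepsilon s^{2m-j}\,\mathbb E\prod_{i\le j}\big(1+f(x+h'_i)\big).$$
By (4.4), these last means sum to $O(H^j)$ over distinct $h'_1,\dots,h'_j$. Hence $\mathbb E(S_HW)^{2m}\ll H^\varepsilon(sH)^m$. Taking $\varepsilon=1/(2B)$,
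$$\mathbb P(|S_HW|\ge H/2)\ll H^{1/(2B)}\lambda^{-m}\le\lambda^{-B}.$$

*The term $G$ in part (a).* With $k=k(\varepsilon)$, (2.4) and (3.3) give $\|S_HG\|_k\ll H^{1-(3-2\varepsilon)/k}$. Hence
$$\mathbb P(|S_HG|\ge H/2)\ll H^{-3+2\varepsilon}\le\lambda^{-3+2\varepsilon}.$$

*The term $G$ in part (b).* Every prime factor of $q$ is at most $s<H^{1-1/(2B)}$. Lemma 9 and the trivial bound give
$$|S_n\chi_c|\ll H^{1/2-\rho}n^{1/2}$$
for $n\le H$ and odd $c\mid Q$ with $1<c\le H^A$. Here $\rho$ depends only on $B$.

By Lemma 6 with $\alpha=1/2$, and (2.4), we have $\|S_HG\|_k\ll H^{1-\rho/2}$ for every fixed $k\ge2$. Taking $k\ge2B/\rho$,
$$\mathbb P(|S_HG|\ge H/2)\ll H^{-B}\le\lambda^{-B}.$$
This proves the stated bounds for $P(H)$.

**Conclusion.** For $y\ge4$, apply (6.1) with $H=\lfloor ys/2\rfloor$. The proportion of gaps with $g_i/s\ge y$ is $O(y^{-4+\varepsilon})$ in part (a), and $O(y^{-B})$ for every $B$ in part (b), uniformly in $q$.

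Hence, in the stated ranges of $\gamma$, the quantities $(g_i/s)^\gamma$ have bounded mean and are uniformly integrable. As $\omega(q)\to\infty$, the distribution of $g_i/s$ tends to $e^{-y}\,dy$, by [Ku] or by Theorem 1 and [KR, Appendix A]. Therefore
$$M_\gamma(q)\to\int_0^\infty y^\gamma e^{-y}\,dy=\Gamma(\gamma+1).\qquad∎$$
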